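\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\bar{\overline}
\def\del{\partial}
\def\to{\longrightarrow}
\def\Spec{\operatorname{Spec}}
\def\GL{\operatorname{GL}}
\def\calC{\mathcal{C}}
\def\calI{\mathcal{I}}
\def\calM{\mathcal{M}}
\def\calO{\mathcal{O}}
\def\frakm{\mathfrak{m}}
\def\AA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\GG{\mathbb{G}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}

\begin{document}
\title[Alterations and \'etale covers]{Alterations, \'etale covers, and fibrations by curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
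By a theorem of de Jong, a variety with a dense open subset $U$ has a smooth alteration on which the complement of $U$ becomes a normal crossing divisor. We show that in prime characteristic the alteration can be taken to be finite \'etale over all of $U$, provided that $U$ is affine and \'etale over an affine space. For example, $U$ may be the complement of an arbitrary hypersurface in $\AA^n$. The main step is to show that each such $U$ is a smooth family of punctured curves over $\AA^{n-1}$.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of prime characteristic $p$. An \emph{alteration} of a variety $X$ over $k$ is a proper, surjective, generically finite morphism from a variety onto $X$. The basic substitute for resolution of singularities is due to de Jong:

\begin{theorem}\cite[Theorem~4.1]{dJ}
\label{thm:dJ}
Let $X$ be a variety and $U$ a nonempty open subset. Then there is a generically \'etale alteration $f\colon Y\to X$, with $Y$ open in a smooth projective variety $\bar Y$, such that $\bar Y\smallsetminus f^{-1}(U)$ is a strict normal crossing divisor.
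\end{theorem}

Later work has concentrated on the degree of $f$. Gabber proved:

\begin{theorem}\cite[Expos\'e~X, Theorem~2.1]{ILO}
\label{thm:Gabber}
Given a prime $\ell\neq p$, there is a smooth alteration of $X$, of degree prime to $\ell$, on which the preimage of $X\smallsetminus U$ is a strict normal crossing divisor.
\end{theorem}

Temkin \cite{Temkin} showed that the degree can even be a power of $p$. None of these results says \emph{where} $f$ is \'etale. Suppose $U$ is smooth. A resolution in the sense of Hironaka leaves $U$ untouched, whereas the alterations above may ramify, or have fibers of positive dimension, over an unknown closed subset of $U$. The problem we address is whether $f$ can be chosen finite \'etale over $U$.

For $\dim X\le3$ this follows from the resolution theorem of Cossart and Piltant \cite{CP}. In general, Bhatt and Snowden \cite{BS} control the \'etale locus Zariski locally on $U$. To our knowledge, the problem for a fixed $U$ has been open in each dimension $n\ge4$, already for the complement of a hypersurface in $\AA^n$.

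We say that an affine variety \emph{has \'etale coordinates} if it admits an \'etale morphism to an affine space. Our main result is:

\begin{theorem}
\label{thm:main:alteration}
Let $X$ be a variety over $k$, and $U$ a nonempty affine open subset that has \'etale coordinates. Let $\ell\neq p$ be a prime. Then there is an alteration $f\colon Y\to X$, with $Y$ open in a smooth projective variety $\bar Y$, such that:
\begin{enumerate}[\,\rm(1)]
\item the morphism $f^{-1}(U)\to U$ is finite \'etale, of degree prime to $\ell$;

\item $\bar Y\smallsetminus f^{-1}(U)$ is a strict normal crossing divisor.
\end{enumerate}
\end{theorem}

In particular, any hypersurface in $\AA^n$ can be transformed into a normal crossing divisor by an alteration that is finite \'etale away from the hypersurface. The same holds with $\AA^n$ replaced by any affine variety with \'etale coordinates, and such varieties cover every smooth variety. Corollary~\ref{cor:retract} gives a consequence for arbitrary smooth affine varieties. We do not know whether Theorem~\ref{thm:main:alteration} itself holds for every smooth affine $U$; Example~\ref{example:chern} shows where our method stops.

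An \emph{elementary fibration} is a morphism obtained from a smooth projective family of connected curves by deleting a nonempty divisor that is finite \'etale over the base. Artin \cite{Artin} showed that each point of a smooth variety has a neighborhood that is the total space of such a fibration. Theorem~\ref{thm:main:alteration} rests on the fact that, given \'etale coordinates, no shrinking is needed:

\begin{theorem}
\label{thm:main:fibration}
Let $U$ be an affine variety over $k$, of dimension $n\ge2$, that has \'etale coordinates. Then there is a smooth projective morphism $\bar U\to\AA^{n-1}$, whose fibers are connected curves of genus at least $2$, such that $U$ is isomorphic to the complement in $\bar U$ of finitely many disjoint sections.
\end{theorem}

The idea comes from the work of Sannai and Singh \cite{SS} on local cohomology. They replace an inseparable equation $T^p=b$ by $T^p+aT=b$: the inseparable term still does the required job, and the linear term makes the equation separable. We use equations
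\[
\psi_j+x_j=c_j\qquad\text{ for }j=1,\dots,n-1\,,
\]
where $x_1,\dots,x_n$ are \'etale coordinates, and $\psi_j$ is a function of large degree that is inseparable in the variables $x_1,\dots,x_j$. The terms $\psi_j$ govern the curves at infinity, while the linear terms make them smooth in $U$.

Adding $p$-th powers to \'etale coordinates is also how Katz \cite{Katz}, Kedlaya \cite{Kedlaya}, and Achinger \cite{Achinger} construct finite \'etale maps to affine spaces, and a related separation of values from derivatives occurs in \cite{Poonen}. For our purposes $p$-th powers are not enough, see Remark~\ref{rem:powers}; the new point is that the larger supply of functions $\psi_j$ satisfies a Bertini theorem along the boundary. The closest predecessor of Theorem~\ref{thm:main:fibration} is Achinger's Bertini theorem \cite{Achinger}. Using higher ramification theory, it provides, for a local system of $\ell$-torsion groups on $\AA^n$, a projection to $\AA^{n-1}$ whose higher direct images are locally constant. Our passage from fibrations to alterations follows de Jong \cite{dJ}, see also \cite{Mochizuki}, and the use of Sylow subgroups follows Gabber \cite[Expos\'e~X]{ILO}.

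\begin{remark}
Theorem~\ref{thm:main:fibration} is false in characteristic zero. An elementary fibration over $\AA^{n-1}_\CC$ is a topological fiber bundle over a contractible base, so its total space has the homotopy type of an affine curve. This already excludes $\GG_m^2$. For this surface in characteristic $p$, see Example~\ref{example:torus}.
\end{remark}

In what follows, a \emph{variety} is an integral separated scheme of finite type over $k$, and $\ell$ is a fixed prime different from $p$.

\section{Preliminary Remarks}

\subsection{\'Etale coordinates}
\label{subsec:coordinates}
Let $U=\Spec R$ be an affine variety with \'etale coordinates $x_1,\dots,x_n$. Then $dx_1,\dots,dx_n$ is a basis of $\Omega_{R/k}$; write $\del_1,\dots,\del_n$ for the dual derivations. The $x_i$ form a $p$-basis of the fraction field $K$ of $R$. Set
\[
K_j=K^p(x_{j+1},\dots,x_n)\qquad\text{ for }0\le j\le n\,.
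\]
Then $K=K_0\supset K_1\supset\dots\supset K_n=K^p$ is a chain of extensions of degree $p$, and $K_j$ is killed by $\del_1,\dots,\del_j$.

An affine variety that is \'etale over $U$ again has \'etale coordinates. This applies to affine open subsets of $U$, and to connected finite \'etale covers.

\subsection{Toroidal pairs}
\label{subsec:toroidal}
Let $Y$ be a normal projective variety and $V$ a dense open subset. We call $(Y,V)$ \emph{toroidal} if, \'etale locally, it is a toric variety with its open torus; equivalently, $Y\smallsetminus V$ defines a log regular structure whose locus of triviality is $V$. We call $(Y,V)$ \emph{good} if $Y$ is smooth and $Y\smallsetminus V$ is a strict normal crossing divisor. We use the following known results.

\begin{enumerate}[\,\rm(1)]
\item Let $(Y,V)$ be toroidal, and $J$ a fractional ideal of $Y$ generated by finitely many units of $V$. Then there is a good pair $(Y',V)$ and a morphism $Y'\to Y$, the identity on $V$, such that $J\calO_{Y'}$ is invertible. One takes the log blow-up of $J$ and then a toroidal resolution \cite[\S4 and Theorem~5.10]{Niziol}; further blow-ups in the boundary make the crossings strict \cite[2.4]{dJ}.

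\item Let $(Y,V)$ be good, let $V'\to V$ be a connected Galois \'etale cover of degree prime to $p$, and let $Y'$ be the normalization of $Y$ in $V'$. Then $(Y',V')$ is toroidal. This is Abhyankar's lemma \cite[Expos\'e~XIII, \S5]{SGA1}.

\item Let $(Y,V)$ be toroidal, and $\calC\to Y$ a stable pointed curve that is smooth over $V$. Let $W$ be the complement of the marked sections in $\calC\times_YV$. Then $(\calC,W)$ is toroidal \cite[Expos\'e~VI, 1.9]{ILO}. At a node, the local equation is $uv=a$, with $a$ invertible on $V$.

\item Let $(Y,V)$ be toroidal, and let $S$ be a finite group of order prime to $p$ that acts on $Y$, preserves $V$, and acts freely on $V$. Then there is an equivariant projective modification $Y'\to Y$, an isomorphism over $V$, such that $(Y'/S,\,V/S)$ is toroidal. This is Gabber's modification theorem \cite[Expos\'e~VIII, Theorems~1.1 and~5.6.1]{ILO}, combined with the log regularity of quotients by very tame actions \cite[Expos\'e~VI, 3.2]{ILO}.
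\end{enumerate}
Item (4) is needed only for the assertion about the degree in Theorem~\ref{thm:main:alteration}.

\subsection{Level structures}
\label{subsec:level}
Fix $g\ge2$, $r\ge0$, and a prime $q\ge3$ different from $p$. The normalization of the stack $\bar\calM_g$ in the moduli scheme of smooth curves with level $q$ structure is a projective scheme; see \cite[\S3]{Deligne} and \cite[2.24]{dJ}. The morphism $\bar\calM_{g,r}\to\bar\calM_g$ is representable and projective \cite{Knudsen}. Taking the fiber product, we obtain a projective $k$-scheme $\bar M$ with an action of $\GL_{2g}(\ZZ/q)$, and a morphism
\[
\bar M\to\bar\calM_{g,r}
\]
that is a $\GL_{2g}(\ZZ/q)$-torsor over $\calM_{g,r}$. In particular, $\bar M$ carries a stable $r$-pointed curve.

\section{Proofs}

We begin with two lemmas. The first says that the fields $K_j$ have enough differentials along any divisor.

\begin{lemma}
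\label{lemma:dvr}
In the notation of Section~\ref{subsec:coordinates}, let $\calO$ be the local ring of a codimension one point on a normal variety with function field $K$, and let $\kappa$ be its residue field. Then, for each $j$, there are $n-j$ elements of $\calO\cap K_j$ whose differentials are linearly independent in $\Omega_{\calO/k}\otimes_\calO\kappa$.
\end{lemma}

\begin{proof}
The rings $\calO_i=\calO\cap K_i$ are discrete valuation rings containing $\calO^p$. Since $\calO$ is module-finite over $\calO^p$, each $\calO_{i-1}$ is a free $\calO_i$-module of rank $p$. Hence either the ramification index or the residue degree of this extension equals $p$. The algebra $\calO_{i-1}$ is generated over $\calO_i$ by a uniformizer in the first case, and by a lift of a generator of the residue field in the second.

It follows that $\calO$ is generated by $j$ elements as an $\calO_j$-algebra, so that
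\[
\Omega_{\calO/\calO_j}=\Omega_{\calO/k}\big/\calO\,d\calO_j
\]
is generated by $j$ elements. As $\Omega_{\calO/k}$ is free of rank $n$, the image of $d\calO_j$ spans a subspace of $\Omega_{\calO/k}\otimes\kappa$ of dimension at least $n-j$.
\end{proof}

The second lemma reduces the elimination of indeterminacy to the case of units. It uses a trinomial of the kind introduced by Abhyankar \cite{Abhyankar}.

\begin{lemma}
\label{lemma:units}
Let $U$ be a smooth affine variety, and $\alpha\colon U\to Z$ a morphism to a proper $k$-scheme. Then there is a connected finite \'etale cover $U_1\to U$ of degree prime to $\ell$, and a finite set of units on $U_1$, with the following property.

Let $Y$ be a normal variety, $V$ a dense open subset, and $V\to U_1$ a morphism. If the pullbacks of these units generate an invertible fractional ideal of $Y$, then the composite $V\to Z$ extends to $Y$.
\end{lemma}

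\begin{proof}
Let $X_0$ be a projective closure of $U$, with hyperplane at infinity $t=0$. The closure of the graph of $\alpha$ in $X_0\times Z$ is proper over $X_0$, and is an isomorphism over $U$. By \cite[Tag~081T]{Stacks}, it is dominated by the blow-up $X_1$ of an ideal $\calI$ that is the unit ideal on $U$. For large $N$, the sections of $\calI(N)$ include $t^N$, and they embed $X_1$ in a projective space. Thus there are regular functions $f_1,\dots,f_s$ on $U$ such that $X_1$ is the closure of the image of $(1:f_1:\dots:f_s)$, and $\alpha$ extends to $X_1$.

The morphism $\GG_m\to\AA^1$ given by $w\longmapsto w^p+w^{-\ell}$ is finite of degree $p+\ell$. It is \'etale, since its derivative is $-\ell w^{-\ell-1}$. Adjoining solutions of
\[
w_i^p+w_i^{-\ell}=f_i\qquad\text{ for }i=1,\dots,s
\]
therefore gives a finite \'etale cover of $U$ of degree $(p+\ell)^s$. This number is prime to $\ell$, so some connected component $U_1$ has degree prime to $\ell$. The units we take are $1$, the $w_i^p$, and the $w_i^{-\ell}$.

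Suppose they generate an invertible fractional ideal $J$ of $Y$, and let $y\in Y$. Each $f_i$ lies in $J_y$, and one of the listed units generates $J_y$. Assume that $1$ is not a generator. If $w_i^p$ is a generator, then $w_i^{-p}\in\frakm_y$, so $w_i^{-1}\in\frakm_y$ by normality, and
\[
f_i=w_i^p\big(1+w_i^{-p-\ell}\big)
\]
is a generator as well. If $w_i^{-\ell}$ is a generator, then $w_i\in\frakm_y$, and $f_i=w_i^{-\ell}(1+w_i^{p+\ell})$ is a generator. In all cases $J_y$ is generated by one of $1,f_1,\dots,f_s$. Hence $(1:f_1:\dots:f_s)$ defines a morphism $Y\to X_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main:fibration}]
We use the notation of Section~\ref{subsec:coordinates}. Let $X$ be the normalization of a projective closure of $U$. Then $X$ has an ample, globally generated line bundle $L$, with a section $t$ whose zero set $D$ is the complement of $U$. The set $D$ has pure dimension $n-1$. Fix an integer $m$ such that each $x_it^m$ is a regular section of $L^m$, and such that $t^m\omega$ is regular on the smooth locus of $X$, where
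\[
\omega=dx_1\wedge\dots\wedge dx_n\,.
\]
For $M=pN$ and $1\le j\le n-1$, consider the $k$-vector space
\[
E_j=\big\{\Psi\in H^0(X,L^M)\ \mid\ \Psi/t^M\in K_j\big\}\,.
\]
It contains the $p$-th powers of the sections of $L^N$, so it has no base points. Recall that a section vanishing at a smooth point $P$ has a well-defined differential in $T_P^*X\otimes L^M$.

We claim that there is a dense open subset $D^\circ$ of $D$, contained in the smooth locus of $X$, such that for all large $N$, all $j$, and all closed points $P\in D^\circ$,
\begin{equation}
\label{eq:rank}
\dim\big\{d\Psi(P)\ \mid\ \Psi\in E_j\text{ and }\Psi(P)=0\big\}\ \ge\ n-j\,.
\end{equation}
Let $\eta$ be a generic point of $D$. By Lemma~\ref{lemma:dvr}, there are $y_1,\dots,y_{n-j}$ in $K_j$ that are regular at $\eta$ and have independent differentials there. Since $L$ is ample, there is a section $a$ of some $L^{N_0}$, nonzero at $\eta$, such that each $ay_i$ is regular on $X$. Let $P$ lie in a neighborhood of $\eta$ on which $X$ is smooth, $a$ is nonzero, and the $dy_i$ are independent. Given $N\ge N_0$, choose a section $b$ of $L^{N-N_0}$ with $b(P)\neq0$. The sections
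\[
(ab)^p\big(y_i-y_i(P)\big)\qquad\text{ for }i=1,\dots,n-j
\]
belong to $E_j$ and vanish at $P$. Their differentials at $P$ are $(ab)^p\,dy_i$, which are independent. There are finitely many pairs $(\eta,j)$, so the claim follows. Fix $N$ for which \eqref{eq:rank} holds and $M\ge m+2$.

Next, set $E=E_1\times\dots\times E_{n-1}$, and consider the incidence scheme
\[
I=\big\{(P,\Psi_1,\dots,\Psi_{n-1})\in D\times E\ \mid\ \Psi_j(P)=0\text{ for each }j\big\}\,.
\]
Each fiber $I_P$ is a linear subspace of $E$ of codimension $n-1$. Hence $\dim I=\dim E$, and the part of $I$ over $D\smallsetminus D^\circ$ has smaller dimension. If $P\in D^\circ$, then $I_P$ contains a tuple whose differentials at $P$ are linearly independent. To see this, choose $\Psi_{n-1},\Psi_{n-2},\dots,\Psi_1$ in this order. When $\Psi_j$ is to be chosen, the differentials already selected span a space of dimension $n-1-j$, and \eqref{eq:rank} provides one outside it. Thus the tuples with dependent differentials form a proper closed subset of $I_P$, and the union of these subsets over $P\in D^\circ$ has dimension less than $\dim E$.

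Consequently, for a general element $(\Psi_1,\dots,\Psi_{n-1})$ of $E$, the set
\[
\Sigma=D\cap\{\Psi_1=\dots=\Psi_{n-1}=0\}
\]
is finite, it lies in $D^\circ$, and $d\Psi_1,\dots,d\Psi_{n-1}$ are independent at each of its points. It is nonempty since $L$ is ample. Fix such an element, and set
\[
S_j=\Psi_j+x_jt^M\qquad\text{ and }\qquad\pi_j=S_j/t^M=\psi_j+x_j\,,
\]
where $\psi_j=\Psi_j/t^M$. Let $\bar U$ be the closed subscheme of $X\times\AA^{n-1}$ defined by
\begin{equation}
\label{eq:family}
S_j-c_jt^M=0\qquad\text{ for }j=1,\dots,n-1\,,
\end{equation}
where the $c_j$ are the coordinates on $\AA^{n-1}$. It is projective over $\AA^{n-1}$. Its intersection with $U\times\AA^{n-1}$ is the graph of $\pi=(\pi_1,\dots,\pi_{n-1})$, which we identify with $U$. Since $x_jt^M$ vanishes on $D$, the rest of $\bar U$ is, as a set, the union of the disjoint sections $\{P\}\times\AA^{n-1}$ for $P\in\Sigma$.

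We check that $\bar U\to\AA^{n-1}$ is smooth of relative dimension one. As $\psi_j\in K_j$, we have $\del_i\psi_j=0$ for $i\le j$. The Jacobian matrix of $\pi_1,\dots,\pi_{n-1},x_n$ is therefore unitriangular, and
\begin{equation}
\label{eq:volume}
d\pi_1\wedge\dots\wedge d\pi_{n-1}\wedge dx_n=\omega\,.
\end{equation}
So $\pi$ is smooth on $U$. Now let $P\in\Sigma$. Both $x_jt^M$ and $t^M$ are divisible by $t^2$, so they vanish to second order at $P$. For \emph{every} value of $c$, the differentials at $P$ of the equations \eqref{eq:family} are thus the independent covectors $d\Psi_j(P)$. Since $X$ is smooth at $P$, the Jacobian criterion gives smoothness along $\{P\}\times\AA^{n-1}$.

The scheme $\bar U$ has pure dimension $n$, so $U$ is dense in it, and $\bar U$ is connected. The Stein factorization of $\bar U\to\AA^{n-1}$ is then a connected finite \'etale cover of $\AA^{n-1}$. It has a section because $\Sigma$ is nonempty, so it is trivial. Hence the fibers are connected.

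It remains to bound the genus of a fiber $C$. By \eqref{eq:volume}, the form $dx_n$ has no zeros on $C\cap U$. Near a point $P\in\Sigma$, trivialize $L$ and choose a local function $z$ such that $dS_1,\dots,dS_{n-1},dz$ is a basis of $\Omega_X$. Write
\[
\omega=h\,dS_1\wedge\dots\wedge dS_{n-1}\wedge dz\,,
\]
so that $t^mh$ is regular at $P$. Since $p$ divides $M$, we have $d\pi_j=t^{-M}dS_j$. Comparison with \eqref{eq:volume} shows that, on $C$,
\[
dx_n=t^{(n-1)M}h\,dz\,,
\]
and this form vanishes at $P$. Thus $C$ has a nonzero regular differential with a zero, so its genus is at least $2$.
\end{proof}

\begin{remark}
\label{rem:powers}
If the $\psi_j$ were $p$-th powers, $\pi$ would still be smooth on $U$. However, each $d\Psi_j$ would be zero, and every fiber of \eqref{eq:family} would be singular along $\Sigma$. The fields $K_j$ are small enough to keep the Jacobian matrix unitriangular, and just large enough for the Bertini argument.
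\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main:alteration}]
We prove the following assertion by induction on $n$.

\smallskip
$(*_n)$ \emph{Let $U$ be an affine variety of dimension $n$ with \'etale coordinates, and $U\to Z$ a morphism to a proper $k$-scheme. Then there is a good pair $(\bar Y,V)$, and a finite \'etale morphism $V\to U$ of degree prime to $\ell$, such that $V\to Z$ extends to $\bar Y$.}
\smallskip

This implies the theorem. Indeed, let $Z$ be a variety that is a Nagata compactification of $X$, and let $f\colon Y\to X$ be the restriction of $\bar Y\to Z$. Since $V\to U$ is proper, the dense open subset $V$ of $f^{-1}(U)$ is also closed. Hence $f^{-1}(U)=V$.

For $n\le1$, take the smooth completion of $U$. Let $n\ge2$, and assume $(*_{n-1})$. It suffices to prove $(*_n)$ when $Z$ is a point. For then we may apply this case to the cover $U_1$ of Lemma~\ref{lemma:units}, which has \'etale coordinates, and use Section~\ref{subsec:toroidal}\,(1) to make the units of that lemma generate an invertible ideal.

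Set $B=\AA^{n-1}$. By Theorem~\ref{thm:main:fibration}, $U$ is the complement of the marked sections in a smooth $r$-pointed curve $\bar U\to B$ of genus $g\ge2$. This curve defines a morphism $B\to\calM_{g,r}$. Let $\bar M$ be as in Section~\ref{subsec:level}, and let $B_1$ be a connected component of the pullback of $\bar M$ to $B$. Then $B_1\to B$ is a Galois \'etale cover, with group $G\subseteq\GL_{2g}(\ZZ/q)$, and there is a $G$-equivariant morphism $B_1\to\bar M$.

Let $S$ be a Sylow $\ell$-subgroup of $G$, and set $B_2=B_1/S$. This is a finite \'etale cover of $\AA^{n-1}$ of degree prime to $\ell$, so it is affine and has \'etale coordinates. Apply $(*_{n-1})$ to the morphism $B_2\to\bar M/S$. We obtain a good pair $(Y_2,V_2)$, a finite \'etale morphism $V_2\to B_2$ of degree prime to $\ell$, and an extension $Y_2\to\bar M/S$. Set
\[
V_1=V_2\times_{B_2}B_1\,.
\]
This is an $S$-torsor over $V_2$. It is connected, because the image of $\pi_1(V_2)$ in the $\ell$-group $S$ has index prime to $\ell$. Let $Y_1$ be the normalization of $Y_2$ in $V_1$. By Section~\ref{subsec:toroidal}\,(2), the pair $(Y_1,V_1)$ is toroidal.

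Since $\bar M\to\bar M/S$ is finite and $Y_1$ is normal, the morphism $V_1\to\bar M$ extends to $Y_1$. The pullback of $\bar U$ to $V_1$ therefore extends to a stable pointed curve $\calC\to Y_1$. The scheme of isomorphisms between two stable pointed curves is finite over the base, so an isomorphism over $V_1$ extends uniquely over the normal variety $Y_1$. Hence the action of $S$ on $\bar U\times_BV_1$ extends to $\calC$.

Set $W=U\times_BV_1$. By Section~\ref{subsec:toroidal}\,(3), the pair $(\calC,W)$ is toroidal. The group $S$ acts freely on $W$, with quotient
\[
V=U\times_BV_2\,.
\]
By Section~\ref{subsec:toroidal}\,(4), $V$ is the open part of a toroidal pair, and so, by Section~\ref{subsec:toroidal}\,(1), of a good pair. Finally, $V\to U$ is a base change of $V_2\to B$, so it is finite \'etale of degree prime to $\ell$. This proves $(*_n)$.
\end{proof}

\begin{corollary}
\label{cor:retract}
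Let $U$ be a smooth affine variety.
\begin{enumerate}[\,\rm(1)]
\item If $U$ has \'etale coordinates, then each connected finite \'etale cover of $U$ is dominated by one that is the open part of a good pair.

\item In general, there is a good pair $(Y,V)$, a smooth morphism $V\to U$, and a closed subscheme of $V$ that is finite \'etale over $U$ of degree prime to $\ell$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Theorem~\ref{thm:main:alteration} to the given cover.

For (2), embed $U$ as a closed subvariety of $\AA^N$. Since $U$ is affine, its tangent bundle has a complement $\mathcal N$ in the trivial bundle $U\times\AA^N$. The morphism from the total space of $\mathcal N$ to $\AA^N$, given by $(u,v)\longmapsto u+v$, is \'etale along the zero section. Its \'etale locus $U'$ is the nonvanishing locus of a section of a line bundle on an affine variety, so $U'$ is affine. By Theorem~\ref{thm:main:alteration}, there is a good pair $(Y,V)$ with $V\to U'$ finite \'etale of degree prime to $\ell$. The composite $V\to U'\to U$ is smooth, and the preimage of the zero section is the required subscheme.
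\end{proof}

\begin{remark}
Apart from the condition on the degree, Theorem~\ref{thm:main:alteration} holds over every perfect field of characteristic $p$. One applies it to an irreducible component over the algebraic closure, and descends the result to a finite extension of the ground field, which is \'etale.
\end{remark}

\section{Some examples of fibrations and obstructions}

The first example is an explicit instance of Theorem~\ref{thm:main:fibration} for a surface that has no such fibration in characteristic zero.

\begin{example}
\label{example:torus}
Let $U=\Spec k[x^{\pm1},y^{\pm1}]$, and set
\[
\pi=\frac{1}{(xy)^p}+x+y\,.
\]
Then $d\pi=dx+dy$, so $\pi\colon U\to\AA^1$ is smooth. For each $c\in k$, the Newton polygon of $\pi-c$ is the triangle with vertices $(1,0)$, $(0,1)$, and $(-p,-p)$. Consider the closure of the fiber $\pi=c$ in the associated projective toric surface. It avoids the three fixed points of the torus. No edge of the triangle has a lattice point other than its endpoints, so the closure meets each of the three boundary curves transversally, in a single point. These points do not depend on $c$, since the origin is an interior point of the triangle.

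Thus $U$ is the complement of three sections in a smooth projective family of curves over $\AA^1$. The genus is the number of interior lattice points, which is $p$ by Pick's formula. Over $\CC$, the same Laurent polynomial has $2p+1$ critical points.
\end{example}

The next example shows that Theorem~\ref{thm:main:fibration} does not extend to all smooth affine varieties, even after passing to a finite \'etale cover.

\begin{example}
\label{example:chern}
Let $Q$ be the complement of the diagonal in $\PP^1\times\PP^1$. It is an affine surface with trivial canonical bundle, and it is an $\AA^1$-bundle over the first factor. Its $\ell$-adic cohomology ring is $\QQ_\ell[h]/(h^2)$, where $h$ is the first Chern class of $\calO(1,0)$. Let $T$ be the total space of this line bundle over $Q$, and set $U=T\times T$. Then $U$ is a smooth affine variety of dimension $6$, and its tangent bundle has total Chern class
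\[
(1+h_1)(1+h_2)\ \in\ \QQ_\ell[h_1,h_2]/(h_1^2,h_2^2)\,.
\]
So $c_2(U)=h_1h_2$ is nonzero, and it remains nonzero on each finite \'etale cover. On the other hand, if a variety of dimension $6$ has a smooth morphism to $\AA^5$, then its tangent bundle is an extension of a trivial bundle by a line bundle, and $c_2$ vanishes. Hence no finite \'etale cover of $U$ is an elementary fibration over $\AA^5$.

This $U$ is visibly the open part of a good pair. The example is thus an obstruction to the method, and not to the conclusion of Theorem~\ref{thm:main:alteration}.
\end{example}

\end{document}
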